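\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\meo}{meo}
\newcommand{\bd}{\boldsymbol{\cdot}}
\newcommand{\dd}{\mathsf d}

\title{A polynomial bound for the stabilization threshold of the
Erd\H{o}s-Ginzburg-Ziv constants of all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group with small Davenport constant $\dd(G)$. For a
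multiple $N$ of $\exp(G)$, let $s_N(G)$ be the least integer forcing a
product-one subsequence of length $N$. Gao proved that
$s_N(G)=N+\dd(G)$ if $G$ is abelian and $N\geq|G|$. We prove this
equality for every finite group and every such $N\geq10(\dd(G)+1)^6$.
This answers a question of Qu, Wang and Li, and the bound is optimal up
to the value of the exponent. For abelian groups we obtain the threshold
conjectured by Gao, Han, Peng and Sun up to a factor
$O(\log|G|\log\log|G|)$. We also show that, for every finite group,
$\dd(G)$ exceeds the largest order of an element by at most a factor
$O(\log|G|\log\log|G|)$. As a consequence,
$s(G)=\eta(G)+\exp(G)-1$ holds for all simple classical groups of large
dimension.
\end{abstract}

\section{Introduction}

Among any $2n-1$ integers there are $n$ whose sum is divisible by $n$.
This theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} is the model for
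all later results on zero-sum subsequences of prescribed length, many of
which are described in \cite{GG}.

A sequence over a finite group $G$ is \emph{product-one} if some
ordering of its terms multiplies to the identity. The small Davenport
constant $\dd(G)$ is the greatest length of a sequence with no nonempty
product-one subsequence. For a positive multiple $N$ of $\exp(G)$, the
generalized EGZ constant $s_N(G)$ is the least length that forces a
product-one subsequence of length $N$. The choices $N=\exp(G)$ and
$N=|G|$ give the EGZ constant $s(G)$ and the Gao constant $E(G)$. Adding
$N-1$ copies of the identity to an extremal sequence for $\dd(G)$ shows
that
\begin{equation}\label{eq:lower}
s_N(G)\geq N+\dd(G).
\end{equation}
The \emph{stabilization threshold} $\ell(G)$ is the least positive
integer $t$, if there is one, such that equality holds in
\eqref{eq:lower} for all multiples $N\geq t\exp(G)$ of $\exp(G)$.

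For abelian groups, work of Gao \cite{Gao96,Gao03} and of Gao and
Thangadurai \cite{GT} gives
$$\frac{\dd(G)+1}{\exp(G)}\leq\ell(G)\leq\frac{|G|}{\exp(G)}.$$
Gao, Han, Peng and Sun \cite[Conjecture 4.7]{GHPS} conjectured that the
lower bound, rounded up, is the true value. The two bounds can be
exponentially far apart. Progress on the conjecture has mainly concerned
$p$-groups and groups of small rank; see \cite{ZZ} for a recent account.

Much less is known for nonabelian groups. Olson \cite{Olson} proved that
$E(G)\leq2|G|-1$, and Qu \cite{Qu} obtained the sharp bound
$E(G)\leq|G|+|G|/p+p-2$ for noncyclic groups, where $p$ is the smallest
prime divisor of $|G|$. Zhuang and Gao \cite{ZG} conjectured that
equality holds in \eqref{eq:lower} for $N=|G|$. This has been verified
for several families, among them the dihedral, dicyclic and Heisenberg
groups \cite{Bass,QW}. Qu, Wang and Li \cite{QWL} proved that
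$\ell(G)=1$ when $G$ has a cyclic subgroup of index $p$. They asked
whether $\ell(G)$ is finite for every finite group, and for general
upper bounds \cite[Problem 4.7]{QWL}. Our main result answers both
questions with a bound that does not involve $|G|$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group, and let $N$ be a multiple of $\exp(G)$ with
$N\geq10(\dd(G)+1)^6$. Then
$$s_N(G)=N+\dd(G).$$
\end{theorem}

As far as we know, no bound polynomial in $\dd(G)$ was available even
for abelian groups. Such a bound is the best one can hope for: equality
in \eqref{eq:lower} forces $N\geq\dd(G)^{1/2-o(1)}$ in every group
(Corollary \ref{cor:twosided}). In the abelian case we come much closer
to the conjectured threshold $\dd(G)+1$. Write $\Omega(n)$ for the
number of prime factors of $n$, counted with multiplicity.

\begin{theorem}\label{thm:abelian}
Let $G$ be a nontrivial finite abelian group, and put
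$\omega=\Omega(|G|)\leq\log_2|G|$. Then $s_N(G)=N+\dd(G)$ for every
multiple $N$ of $\exp(G)$ with
$$N\geq\bigl(4\omega\ln(2\omega)+7\bigr)\,\dd(G).$$
\end{theorem}

For instance, $\ell(C_6^r)=O(r^2\log r)$, whereas Gao's theorem gives
$6^{r-1}$.

To apply Theorem \ref{thm:main} one needs an upper bound for $\dd(G)$.
The bound $\dd(G)\leq|G|/p+p-2$ for noncyclic groups \cite{QLT} is too
large for this purpose. For abelian groups, van Emde Boas and Kruyswijk
\cite{EK} proved that $\dd(G)<\exp(G)(1+\ln(|G|/\exp(G)))$. We extend
their estimate to all finite groups, at the cost of an iterated
logarithm. Let $\meo(G)$ be the largest order of an element of $G$.

\begin{theorem}\label{thm:davenport}
Let $G$ be a nontrivial finite group. If $g_1\bd\ldots\bd g_t$ is a
product-one free sequence over $G$, then
$\sum_{i=1}^t1/\ord(g_i)\leq3\ln|G|\,\ln(4\ln|G|)$. In particular,
$$\meo(G)-1\leq\dd(G)\leq3\meo(G)\ln|G|\,\ln(4\ln|G|).$$
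\end{theorem}

Hence $s_N(G)=N+\dd(G)$ as soon as $N$ exceeds a fixed power of
$\meo(G)\log|G|$. If $\exp(G)$ is itself this large, then $G$ satisfies
the equality $s(G)=\eta(G)+\exp(G)-1$, where $\eta(G)$ is the short
product-one constant. This equality was conjectured for abelian groups
in \cite{Gao03} and is the subject of \cite{QWL}, but it is now known to
fail in general \cite{WZ}. We show that it holds for every simple
classical group of large dimension, over any finite field.

Section 2 fixes the notation. In Section 3 we prove an addition theorem
for abelian groups and use it to establish Theorems \ref{thm:abelian}
and \ref{thm:main}. Section 4 contains the proof of Theorem
\ref{thm:davenport}. In Section 5 we combine the results and state some
open problems.

\section{Notation and terminology}

All groups are finite. Abelian groups are written additively, and
$[a,b]$ is the set of integers from $a$ to $b$.

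A sequence $S=g_1\bd\ldots\bd g_t$ over $G$ is an unordered list of
elements of $G$, and $|S|=t$ is its length. Equal terms in different
positions are distinguished, so a subsequence $T\mid S$ is a set of
positions. Deleting $T$ from $S$ leaves $S\bd T^{[-1]}$, and $g^{[k]}$
consists of $k$ copies of $g$. For $K\subseteq G$, the terms of $S$ in
$K$ form the subsequence $S_K$. We write $\pi(S)$ for the set of
products of all terms of $S$ in all possible orders; for the empty
sequence this set is $\{1\}$. The union of the sets $\pi(T)$ over all
nonempty $T\mid S$ is $\Pi(S)$. Thus $S$ is product-one if
$1\in\pi(S)$, and it is \emph{product-one free} if $1\notin\Pi(S)$. In
an abelian group we say \emph{zero-sum} and \emph{zero-sum free}.
Finally, $\eta(G)$ is the least length that forces a nonempty
product-one subsequence of length at most $\exp(G)$.

The following facts will be used without comment. A union of disjoint
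product-one sequences is product-one. If $a\bd T$ is product-one, then
$a^{-1}\in\pi(T)$, as one sees by rotating the ordering. A sequence that
is not product-one free has a nonempty product-one subsequence of length
at most $\dd(G)+1$. Every element has order at most $\dd(G)+1$.

\begin{definition}
Let $A\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with
$n_r\mid\cdots\mid n_1$. We put $\dd^*(A)=\sum_{i=1}^r(n_i-1)$. A
nonempty subset of $A$, or a nonempty sequence over $A$, is said to
\emph{span} the smallest coset of a subgroup of $A$ that contains it.
\end{definition}

For every subgroup $H$ of an abelian group $A$ we have the standard
inequalities
\begin{equation}\label{eq:standard}
\Omega(|H|)\leq\dd^*(H)\leq\dd(H)
\qquad\text{and}\qquad
\dd(H)+\dd(A/H)\leq\dd(A).
\end{equation}

\section{Auxiliary results and proofs of Theorems \ref{thm:main} and
\ref{thm:abelian}}

We start with the vertex-isoperimetric inequality for grids. For a tuple
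$\mathbf n=(n_1,\ldots,n_r)$ of positive integers, let $P_{\mathbf n}$
be the graph on $\prod_i[0,n_i-1]$ in which two points are adjacent if
their difference is a unit vector. Let $\Gamma(D)$ consist of a vertex
set $D$ and all its neighbours, and put
$$\Phi_{\mathbf n}(t)=\min\{|\Gamma(D)|:|D|=t\}.$$
This function is unchanged if we permute the entries of $\mathbf n$ or
delete entries equal to $1$. The next lemma is due to Moghadam
\cite{Mog} and to Bollob\'as and Leader \cite{BL}. For its statement
with unequal sides, see also \cite[Section 2.2]{OS}.

\begin{lemma}\label{lem:grid}
The vertices of $P_{\mathbf n}$ can be listed in order of nondecreasing
coordinate sum in such a way that, for every $t$, the set $I_t$ of the
first $t$ vertices satisfies $\Gamma(I_t)=I_{\Phi_{\mathbf n}(t)}$.
\end{lemma}

In particular, every $I_t$ is a down-set and $\Phi_{\mathbf n}$ is
nondecreasing. Since $I_1$ is the origin, applying $\Phi_{\mathbf n}$ to
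$1$ a total of $\sum_i(n_i-1)$ times gives $\prod_in_i$.

\begin{lemma}\label{lem:compare}
Let $a,b,c,e$ be positive integers with $ab=ce$ and $c\geq\max\{a,b\}$.
Then $\Phi_{(a,b,\mathbf n)}\geq\Phi_{(c,e,\mathbf n)}$ for every tuple
$\mathbf n$.
\end{lemma}

\begin{proof}
We first show that $\Phi_{(a,b)}(t)\geq\Phi_{(c,e)}(t)$. Note that
$e\leq\min\{a,b\}$. Let $D=I_t\subseteq P_{(a,b)}$, and let $s$ be the
size of its boundary $\Gamma(D)\setminus D$. We need a $t$-subset of
$P_{(c,e)}$ with at most $s$ boundary points. Filling the lines of
length $e$ one after another gives a set with at most $e$ boundary
points, so we may assume that $s<e$.

Then some row and some column of $P_{(a,b)}$ contain no boundary point.
A line that meets both $D$ and its complement contains a boundary point.
Hence this row and this column are either both disjoint from $D$ or both
contained in $D$. In the first case no line lies in $D$, so $D$ meets at
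most $s$ rows and at most $s$ columns. Being a down-set, $D$ lies in
$[0,s-1]^2$. As $s<e$, it has the same boundary in $P_{(c,e)}$. In the
second case the same reasoning puts the complement of $D$ inside the
$s\times s$ square at the opposite corner. Copy it to that corner of
$P_{(c,e)}$. The complement of the copy has $t$ points and $s$ boundary
points.

Now let $D\subseteq P_{(a,b)}\times P_{\mathbf n}$ have slices $D_z$,
where $z\in P_{\mathbf n}$. Define
$D'\subseteq P_{(c,e)}\times P_{\mathbf n}$ by $D'_z=I_{|D_z|}$. Initial
segments are nested, so the size of $\Gamma(D')_z$ is the largest of the
numbers $\Phi_{(c,e)}(|D_z|)$ and $|D_{z'}|$ with $z'$ adjacent to $z$.
Each of these is at most $|\Gamma(D)_z|$. Thus $|D'|=|D|$ and
$|\Gamma(D')|\leq|\Gamma(D)|$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $H\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with
$n_r\mid\cdots\mid n_1$, and let $B$ be a generating subset of $H$ with
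$0\in B$. Then $|X+B|\geq\Phi_{\mathbf n}(|X|)$ for every
$X\subseteq H$.
\end{lemma}

\begin{proof}
We use induction on $|H|$, the trivial group being clear. Choose a
nonzero $a\in B$, and let $m$ be its order. Write
$\overline H=H/\langle a\rangle\cong C_{n_1'}\oplus\cdots\oplus C_{n_r'}$
with $n_r'\mid\cdots\mid n_1'$, and let $\overline B$ be the image of
$B$ in $\overline H$.

For $j\in[0,m-1]$, let $X_j\subseteq\overline H$ be the set of cosets
that contain more than $j$ elements of $X$. Define $X_j'$ in the same
way for $X'=X+B$. Then $X_j'\supseteq X_j+\overline B$. Also
$X_j'\supseteq X_{j-1}$ for $j\geq1$, because a nonempty proper subset
of a coset of $\langle a\rangle$ is not invariant under addition of $a$.
Put
$$D=\bigcup_{j=0}^{m-1}\{j\}\times I_{|X_j|}\subseteq P_{(m,\mathbf n')}.$$
Then $|D|=|X|$. The size of the $j$th slice of $\Gamma(D)$ is the
largest of $\Phi_{\mathbf n'}(|X_j|)$, $|X_{j-1}|$ and $|X_{j+1}|$,
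where undefined terms are omitted. By induction and the inclusions
above, each of these is at most $|X_j'|$. Summing over $j$ gives
$|X+B|\geq\Phi_{(m,\mathbf n')}(|X|)$.

It remains to compare $(m,\mathbf n')$ with $\mathbf n$. For a prime
power $p^j$, the number of $i$ with $p^j\mid n_i$ is the dimension of
$p^{j-1}H/p^jH$. It drops by $0$ or $1$ when a cyclic subgroup is
factored out. Hence $n_{i+1}\mid n_i'\mid n_i$, where $n_{r+1}=1$. Put
$m_i=\prod_{j\geq i}n_j/n_j'$, so that $m_1=m$ and $m_{r+1}=1$. We have
$$m_in_i'=n_im_{i+1},\qquad n_i'\leq n_i,\qquad
m_i=n_i\prod_{j=i}^r\frac{n_{j+1}}{n_j'}\leq n_i.$$
By Lemma \ref{lem:compare}, replacing the pair $(m_i,n_i')$ by
$(n_i,m_{i+1})$ does not increase $\Phi$. Doing so for $i=1,\ldots,r$ in
turn gives $\Phi_{(m,\mathbf n')}\geq\Phi_{\mathbf n}$.
\end{proof}

We can now prove the addition theorem. The case in which all summands
are equal is due to Klopsch and Lev \cite{KL}. We need to allow
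different summands, since each term of a sequence may be used only once.

\begin{proposition}\label{prop:sumset}
Let $H$ be a subgroup of an abelian group, and let $j\geq\dd^*(H)$. If
each of the sets $B_1,\ldots,B_j$ spans the coset $\gamma+H$, then
$B_1+\cdots+B_j=j\gamma+H$.
\end{proposition}

\begin{proof}
After translation, each $B_i$ contains $0$ and generates $H$. Start with
$\{0\}$ and add the sets one at a time. By Lemma \ref{lem:profile} and
the remarks after Lemma \ref{lem:grid}, the sum has $|H|$ elements after
$\dd^*(H)$ steps.
\end{proof}

The next lemma supplies the summands. Its proof is a variant of the
random partition argument of C\u{a}linescu, Chekuri and Vondr\'ak
\cite{CCV}.

\begin{lemma}\label{lem:core}
Let $A$ be an abelian group, and let $k,\omega$ be positive integers
with $\Omega(|A|)\leq\omega$. Every sequence $S$ over $A$ with
$|S|\geq k(4\omega\ln(2\omega)+8)$ has $k$ mutually disjoint
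subsequences, each of length at most $\omega+1$, that span the same
coset.
\end{lemma}

\begin{proof}
Put $\lambda=4k\ln(2\omega)$, and write $\rho(K)=\Omega(|K|)$ for a
coset $K$. Choose $K$ to maximize $|S_K|-\lambda\rho(K)$, and put
$n=|S_K|$. Comparison with $A$ gives $n\geq|S|-\lambda\omega\geq8k$.
Comparison with a coset $K'\subseteq K$ shows that at least
$\lambda(\rho(K)-\rho(K'))$ terms of $S_K$ lie outside $K'$.

Order $S_K$ uniformly at random. Let $K_j$ be the coset spanned by the
first $j$ terms, and put $\Delta_j=\rho(K)-\rho(K_j)$. Given these
terms, the next one lies outside $K_j$ with probability at least
$\lambda\Delta_j/n$, and in that event $\Delta_{j+1}\leq\Delta_j-1$.
Hence $\mathbb E\Delta_{j+1}\leq e^{-\lambda/n}\,\mathbb E\Delta_j$. For
$t=\lfloor n/(2k)\rfloor$ we have $t-1\geq n/(4k)$, so
$$\mathbb P(K_t\neq K)\leq\mathbb E\Delta_t
\leq\omega e^{-\lambda/(4k)}=\tfrac12.$$
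Cut the first $2kt$ terms into $2k$ groups of $t$ terms. The expected
number of groups that span $K$ is at least $k$, so some ordering gives
$k$ such groups. In each of them, keep only the first term and those
terms that enlarge the coset spanned so far. At most $\omega+1$ terms
remain.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm:abelian}.}
Put $d=\dd(G)$, and let $|S|=N+d$. By Lemma \ref{lem:core}, there are
disjoint subsequences $F_1,\ldots,F_d$ of $S$ that span one coset
$\gamma+H$. Translation does not change sums of $N$ terms, so we may
assume that $\gamma=0$.

Among the terms outside $F_1\bd\ldots\bd F_d$, remove a longest
subsequence whose sum lies in $H$. The remaining sequence $Z$ is
zero-sum free modulo $H$. By \eqref{eq:standard}, the number $j=d-|Z|$
satisfies $\dd^*(H)\leq j\leq d$. The sum of $S\bd Z^{[-1]}$ lies in
$H$. By Proposition \ref{prop:sumset}, it equals $b_1+\cdots+b_j$ for
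suitable terms $b_i$ of $F_i$. Deleting $Z$ and $b_1,\ldots,b_j$ from
$S$ leaves a zero-sum sequence of length $N$. Together with
\eqref{eq:lower}, this proves the theorem. \qed
\medskip

Translation is not available in a nonabelian group. As a substitute, we
shall insert $g^{-1}$ between the terms of a product, and represent each
inserted element by a short subsequence of $S$. The following lemma
shows that this is possible for almost every term $g$.

Call a term $a$ of a sequence $S$ over $G$ \emph{$Q$-invertible} if, for
every $B\mid S$ with $|B|\leq Q$, there is a subsequence
$T\mid S\bd B^{[-1]}$ with $|T|\leq\dd(G)$ and $a^{-1}\in\pi(T)$.

\begin{lemma}\label{lem:invertible}
Let $Q$ be a positive integer. All but at most $(2Q+1)\dd(G)$ terms of a
sequence $S$ over $G$ are $Q$-invertible.
\end{lemma}

\begin{proof}
For each term $a$ that is not $Q$-invertible, fix a subsequence $B_a$
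witnessing this. Join two such terms $a,b$ by an edge if $b$ belongs to
$B_a$ or $a$ belongs to $B_b$. Every subgraph has average degree at most
$2Q$, so the graph is $(2Q+1)$-colourable. If it has more than
$(2Q+1)\dd(G)$ vertices, then it has an independent set of size
$\dd(G)+1$. This set contains a nonempty product-one subsequence
$a\bd T$. Then $|T|\leq\dd(G)$, $a^{-1}\in\pi(T)$, and $T$ is disjoint
from $B_a$, which is a contradiction.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
We may assume that $G$ is nontrivial. Put
$$d=\dd(G),\qquad\delta=d+1,\qquad Q=5\delta^5,$$
and let $S$ be a sequence of length $N+d$ over $G$. In view of
\eqref{eq:lower}, it suffices to delete exactly $d$ terms of $S$ so that
the rest is product-one.

\medskip
\noindent\textbf{Step 1. An alphabet.}
By Lemma \ref{lem:invertible}, the number of $Q$-invertible terms of $S$
is at least $10\delta^6-(10\delta^5+1)d\geq4\delta^4$. Their orders lie
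in $[1,\delta]$. Hence there is a subsequence $S_0$ of at least
$4\delta^3$ terms that are $Q$-invertible and have a common order $m$.
Note that $m\leq\delta$ and $m\mid N$.

Let $y_1\bd\ldots\bd y_k$ be a maximal product-one free subsequence of
the sequence of inverses of the terms of $S_0$. Then $k\leq d$. A
\emph{word} is a finite string in formal letters $x_1,\ldots,x_k$,
without inverses. Its \emph{value} $\overline w\in G$ is obtained by
substituting $y_i$ for $x_i$.

Every term $a$ of $S_0$ is the value of a word $w_a$ of length at most
$d$. Indeed, if $a^{-1}=y_i$ for some $i$, we take $w_a=x_i^{m-1}$.
Otherwise, by maximality, $a^{-1}\bd y_1\bd\ldots\bd y_k$ has a
product-one subsequence containing $a^{-1}$, and this gives $w_a$. The
word $u_a=w_a^{m-1}$ has value $a^{-1}$ and length at most $d^2$.

\medskip
\noindent\textbf{Step 2. An auxiliary abelian group.}
For a word $w$, let $c(w)\in(\mathbb Z/m\mathbb Z)^k$ record the number
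of occurrences of each letter modulo $m$. A \emph{relation} is a word of
value $1$ and length at most $\delta^2$. Let $L$ be the subgroup
generated by the vectors $c(r)$ with $r$ a relation. Put
$$A=(\mathbb Z/m\mathbb Z)^k/L,$$
and write $[w]\in A$ for the class of $c(w)$. Note that $[u_a]=-[w_a]$.
We need three facts.

\begin{enumerate}[label=\rm(\alph*)]
\item \emph{Every element of $A$ is the class of a word of length at
most $d$.} Every element is the class of some word. Among any $\delta$
letters of that word, some can be arranged to form a nonempty relation.
Deleting them does not change the class.

\item \emph{If $v_1,\ldots,v_e$ are words of length at most $d$ and
$[v_1]\bd\ldots\bd[v_e]$ is zero-sum free, then
$\overline v_1\bd\ldots\bd\overline v_e$ is product-one free.}
Otherwise, some nonempty collection of at most $\delta$ of these words
could be concatenated to a relation, and their classes would sum to
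zero.

\item \emph{There is a list $r_1,\ldots,r_s$ of at most $d^2$ relations
such that every element of $L$ is the sum of the vectors $c(r_i)$ over a
sublist.} Choose relations one at a time, each enlarging the subgroup
generated so far, until $L$ is reached. Let $q_1,q_2,\ldots$ be the
successive indices, and list the $i$th chosen relation $q_i-1$ times.
The sums over sublists then cover $L$. We have $2\leq q_i\leq m$ and
$\prod_iq_i\leq m^k$. By concavity, $q_i-1\leq(m-1)\log_mq_i$, so
$s\leq k(m-1)\leq d^2$.
\end{enumerate}

By (a), (b) and \eqref{eq:standard}, we have
$\Omega(|A|)\leq\dd(A)\leq d$. Since
$d(4d\ln(2d)+8)\leq4d^3+8d\leq4\delta^3$, Lemma \ref{lem:core} applies
to the sequence of classes $[w_a]$, where $a$ runs over $S_0$. It gives
disjoint subsequences $F_1,\ldots,F_d$ of $S_0$, each of length at most
$\delta$, whose classes span the same coset of a subgroup $H\leq A$. Put
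$F=F_1\bd\ldots\bd F_d$. Fix a term $g$ of $F$ and put $\gamma=[w_g]$,
so that this coset is $\gamma+H$.

Put $e=\dd(H)\leq d$. By (a), there are words $v_1,\ldots,v_e$ of length
at most $d$ whose classes form a zero-sum free sequence over $H$.

\medskip
\noindent\textbf{Step 3. Reserving copies of the letters.}
Let $\mathcal W$ be the list that consists of
\begin{itemize}
\item the word $u_a$, for each term $a$ of $F$;
\item the word $u_g$, repeated a further $\delta^2$ times;
\item each of the words $v_1,\ldots,v_e$, repeated $\delta^2$ times;
\item the relations $r_1,\ldots,r_s$.
\end{itemize}
Each of the four parts has total length at most $\delta^4$. Let $n_i$ be
the number of occurrences of $x_i$ in $\mathcal W$, rounded up to a
multiple of $m$. Then
$$\sum_{i=1}^k(n_i+m-1)\leq4\delta^4+2d^2\leq5\delta^4.$$

A \emph{copy} of $x_i$ is a subsequence $T\mid S$ with $|T|\leq d$ and
$y_i\in\pi(T)$. Recall that $y_i^{-1}$ is a $Q$-invertible term of $S$.
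We may therefore choose, one after another, $n_i+m-1$ copies of $x_i$
for every $i$, all mutually disjoint and disjoint from $F$. Indeed, the
number of terms to be avoided never exceeds $\delta^2+5\delta^4d\leq Q$.

Apply the Erd\H{o}s-Ginzburg-Ziv theorem $n_i/m$ times to the lengths of
the copies of $x_i$. This selects $n_i$ of them whose total length is
divisible by $m$. Keep only the selected copies, and let $P\mid S$ be
their union over all $i$. Then $m$ divides $|P|$.

\medskip
\noindent\textbf{Step 4. Using the other terms.}
Let $B$ be a longest product-one subsequence of $S\bd(F\bd P)^{[-1]}$
whose length is divisible by $m$, possibly empty. Write
$$S=F\bd P\bd B\bd Z_0.$$
Any $m\delta$ terms contain $m$ disjoint nonempty product-one
subsequences, and some nonempty collection of these has total length
divisible by $m$. Hence $|Z_0|<m\delta\leq\delta^2$. Since $m$ divides
$N$, $|P|$ and $|B|$, we also have
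\begin{equation}\label{eq:congruence}
|F|+|Z_0|\equiv d\pmod m.
\end{equation}

A \emph{block} is a string of terms of $S$ and entries of $\mathcal W$
whose product is $1$ when every word is replaced by its value. We now
form blocks, using each term and each entry at most once.

Start with $Z=Z_0$. As long as $|Z|+e>d$, consider the sequence that
consists of $\overline v_1,\ldots,\overline v_e$ and the elements
$zg^{-1}$, where $z$ runs over the terms of $Z$. It has a nonempty
product-one subsequence. By (b), this subsequence contains at least one
of the elements $zg^{-1}$. In an ordering with product $1$, replace each
$zg^{-1}$ by the term $z$ followed by the word $u_g$, and each
$\overline v_i$ by $v_i$. This gives a block. Remove the terms $z$ that
it contains from $Z$, and repeat.

There are at most $|Z_0|<\delta^2$ rounds, and $u_g$ is used once for
each removed term. So the second and third parts of $\mathcal W$
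suffice. When the process stops, we have $|Z|\leq d-e$. The sum $\theta$
of the classes of all words used so far satisfies
$$\theta\in-(|Z_0|-|Z|)\gamma+H.$$

\medskip
\noindent\textbf{Step 5. Deleting exactly $d$ terms.}
Put $j=d-|Z|$, so that $\dd^*(H)\leq e\leq j\leq d$. Since $m\gamma=0$,
the congruence \eqref{eq:congruence} gives
$$\sum_{a\text{ in }F}[w_a]-\theta
\in(|F|+|Z_0|-|Z|)\gamma+H=j\gamma+H.$$
By Proposition \ref{prop:sumset}, there are terms $b_i$ of $F_i$, for
$i\in[1,j]$, such that
$$[w_{b_1}]+\cdots+[w_{b_j}]=\sum_{a\text{ in }F}[w_a]-\theta.$$
For every other term $a$ of $F$, form the block $a\,u_a$. The classes of
all words used now sum to
$$\theta-\sum_{a\text{ in }F}[w_a]+\sum_{i=1}^j[w_{b_i}]=0.$$
Thus the sum of their vectors $c(w)$ lies in $L$. By (c), we can cancel
this sum by taking some of $r_1,\ldots,r_s$ as further blocks.

Now the total number of occurrences of $x_i$ in all blocks is a multiple
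of $m$, and it is at most $n_i$. Replace these occurrences by distinct
copies of $x_i$ from $P$, each ordered to have product $y_i$. The blocks
become disjoint product-one subsequences of $S$. The number of unused
copies of $x_i$ is also a multiple of $m$, and $y_i^m=1$, so these
copies together form a product-one sequence. Along with $B$, we have
partitioned
$$S\bd(Z\bd b_1\bd\ldots\bd b_j)^{[-1]}$$
into product-one subsequences. Its length is $|S|-|Z|-j=N$, and the
proof is complete. \qed

\section{Proof of Theorem \ref{thm:davenport}}

Suppose that terms may be replaced by their inverses. For this
plus-minus version of the Davenport constant, Alon, Buci\'c, Sauermann,
Zakharov and Zamir \cite{ABSZZ} deduced the bound
$O(\log|G|\log\log|G|)$ from their theorem on rainbow cycles. The proof
below has the same scheme as Lin's short proof \cite{Lin} of that
theorem: pass to an expanding set, and then derive a differential
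inequality for the logarithm of the size of a reachable set. To avoid
inverses, we measure density by whole cosets of cyclic subgroups instead
of edges.

Put $n=|G|$, and let $S=g_1\bd\ldots\bd g_t$ be product-one free. For
$X\subseteq G$, let $f(X)$ be the number of pairs $(i,C)$ such that $C$
is a left coset of $\langle g_i\rangle$ contained in $X$. No $g_i$ is
the identity, so $f(X)=0$ if $|X|\leq1$. Among the sets with at least
two elements, choose $X$ to maximize
$$\lambda=\frac{f(X)}{|X|\ln|X|}.$$
Comparison with $G$ gives $\sum_i1/\ord(g_i)\leq\lambda\ln n$. It
therefore suffices to prove that $\lambda\leq3\ln(4\ln n)$.

Let $Y\subseteq X$ be nonempty. The number of pairs $(i,C)$ with
$C\subseteq X$ such that $C$ meets both $Y$ and $X\setminus Y$ is
$$f(X)-f(Y)-f(X\setminus Y)\geq\lambda|Y|\ln\frac{|X|}{|Y|},$$
since $f(Y)\leq\lambda|Y|\ln|Y|$ and
$f(X\setminus Y)\leq\lambda|X\setminus Y|\ln|X|$. Right multiplication
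by $g_i$ permutes $C$ cyclically, so each such $C$ contains some
$y\in Y$ with $yg_i\in X\setminus Y$. Writing
$b_i(Y)=|\{y\in Y:yg_i\in X\setminus Y\}|$, we obtain
\begin{equation}\label{eq:expansion}
\sum_{i=1}^t\frac{b_i(Y)}{|Y|}\geq\lambda\ln\frac{|X|}{|Y|}.
\end{equation}

Fix $x\in X$. For $I\subseteq[1,t]$, let $S(I)$ be the subsequence with
index set $I$, and put
$$Y(I)=X\cap x\bigl(\Pi(S(I))\cup\{1\}\bigr).$$
Write $Y=Y(I)$ and $b_i=b_i(Y)$. If $i\notin I$, then appending $g_i$ to
a product shows that $|Y(I\cup\{i\})|\geq|Y|+b_i$. If $i\in I$, then for
the same reason none of the elements counted by $b_i$ lies in
$Y(I\setminus\{i\})$, so $|Y(I\setminus\{i\})|\leq|Y|-b_i$. As
$b_i\leq|Y|$, in both cases we have
\begin{equation}\label{eq:influence}
\ln\frac{|Y(I\cup\{i\})|}{|Y(I\setminus\{i\})|}
\geq\ln\Bigl(1+\frac{b_i}{|Y|}\Bigr)\geq(\ln2)\frac{b_i}{|Y|}.
\end{equation}

Let $I$ contain each index independently with probability $p$, and put
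$u(p)=\mathbb E\ln(|X|/|Y(I)|)$. Differentiating this polynomial, and
then using \eqref{eq:influence} and \eqref{eq:expansion}, gives
$$u'(p)=-\sum_{i=1}^t\mathbb E
\ln\frac{|Y(I\cup\{i\})|}{|Y(I\setminus\{i\})|}
\leq-(\lambda\ln2)\,u(p).$$
Since $u(0)=\ln|X|\leq\ln n$, it follows that $u(1/2)\leq\varepsilon$,
where $\varepsilon=2^{-\lambda/2}\ln n$. From now on let $p=1/2$.
Jensen's inequality gives $\mathbb E|Y(I)|\geq e^{-\varepsilon}|X|$.

Replacing every $g_i$ by its inverse does not change $f$. Hence the set
$$Y^-(I)=X\cap x\bigl(\Pi(S([1,t]\setminus I))^{-1}\cup\{1\}\bigr)$$
also has expected size at least $e^{-\varepsilon}|X|$. Because $S$ is
product-one free, $Y(I)\cap Y^-(I)=\{x\}$. Consequently
$$2e^{-\varepsilon}|X|\leq|X|+1\leq\tfrac32|X|,$$
and so $\varepsilon\geq\ln(4/3)>1/4$. This yields
$\lambda\leq(2/\ln2)\ln(4\ln n)\leq3\ln(4\ln n)$.

The upper bound for $\dd(G)$ follows from $\ord(g_i)\leq\meo(G)$. The
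lower bound holds because $g^{[\ord(g)-1]}$ is product-one free. \qed

\section{Further consequences and problems}

Qu, Wang and Li also asked which finite groups satisfy
$s(G)=\dd(G)+\exp(G)$ \cite[Problem 4.2]{QWL}. We obtain a sufficient
condition and a necessary condition, both of which compare $\exp(G)$
with a power of $\dd(G)$.

\begin{corollary}\label{cor:twosided}
Let $G$ be a nontrivial finite group, and put $d=\dd(G)$. Then
$$\frac{\sqrt d}{3\ln(d+1)}\leq\ell(G)\exp(G)<10(d+1)^6+\exp(G).$$
Moreover, the following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\exp(G)\geq10(d+1)^6$, then
$s(G)=\eta(G)+\exp(G)-1=d+\exp(G)$.
\item If $\exp(G)<\sqrt d/(3\ln(d+1))$, then $s(G)>d+\exp(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bound restates Theorem \ref{thm:main}. Statement (i) follows
from that theorem and the inequalities
$s(G)\geq\eta(G)+\exp(G)-1\geq d+\exp(G)$; see \cite[Lemma 3.9]{QWL}.

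For the lower bound and (ii), suppose that $\exp(G)\mid N$ and
$s_N(G)=N+d$. We show that $N\geq\sqrt d/(3\ln(d+1))$. We may assume
that $N\leq d$. Let $U$ be product-one free of length $d$. For every
$x\in G$, the sequence $U\bd x\bd1^{[N-1]}$ has a product-one
subsequence of length $N$, and this subsequence must contain the term
$x$. Hence $x^{-1}$ is a product of fewer than $N$ terms of $U$. It
follows that $|G|\leq(d+1)^N$, and so $4\ln|G|\leq4d^2\leq(d+1)^3$.
Since $\meo(G)\leq N$, Theorem \ref{thm:davenport} gives
$d\leq9N^2\ln^2(d+1)$.
\end{proof}

By Theorem \ref{thm:davenport}, the hypothesis of (i) can be checked
from $|G|$ and the orders of the elements alone. We illustrate this with
the linear, unitary, symplectic and orthogonal groups.

\begin{corollary}\label{cor:classical}
There is an absolute constant $n_0$ with the following property. If $G$
is a finite simple classical group whose natural module has dimension
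$n\geq n_0$, then
$$s(G)=\eta(G)+\exp(G)-1=\dd(G)+\exp(G),$$
and $s_N(G)=N+\dd(G)$ for every positive multiple $N$ of $\exp(G)$.
\end{corollary}

\begin{proof}
Let the natural module be $\mathbb F_q^n$, where $q$ is a square in the
unitary case. Then $G\leq\mathrm{PGL}_n(q)$, so $|G|\leq q^{n^2}$. A
matrix generates an algebra with at most $q^n$ elements, so
$\meo(G)\leq q^n$. By Theorem \ref{thm:davenport},
$10(\dd(G)+1)^6\leq q^{Cn}$ for an absolute constant $C$.

Put $j=\lfloor n/2\rfloor-1$. For large $n$, the group $G$ contains a
copy of $\mathrm{SL}_j(q)$. This is clear in the linear case. In the
other cases, let $\mathrm{SL}_j(q)$ act on a dual pair of totally
singular $j$-spaces and trivially on their orthogonal complement.

For each prime $p\leq j$, the elements of norm one in $\mathbb F_{q^p}$
give a cyclic subgroup of $\mathrm{SL}_j(q)$ of order $(q^p-1)/(q-1)$.
These orders are pairwise coprime, since $\gcd(q^p-1,q^{p'}-1)=q-1$ for
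distinct primes $p,p'$. Therefore
$$\log_q\exp(G)\geq\sum_{p\leq j}(p-1).$$
By Chebyshev's estimates, the right-hand side exceeds $Cn$ once $n$ is
large. Now apply Theorem \ref{thm:main} and Corollary
\ref{cor:twosided}~(i).
\end{proof}

Our results do not settle the conjecture of Gao, Han, Peng and Sun
exactly, and they give the Zhuang--Gao equality $E(G)=|G|+\dd(G)$ only
when $|G|\geq10(\dd(G)+1)^6$. We have no reason to think that the
exponent $6$ is sharp. This suggests the following problems.

\begin{problem}
Is there an absolute constant $C$ such that $s_N(G)=N+\dd(G)$ for every
finite group $G$ and every positive multiple $N$ of $\exp(G)$ with
$N\geq C\dd(G)$?
\end{problem}

\begin{problem}
Does $\dd(G)=O(\meo(G)\log|G|)$ hold for all finite groups, as it does
for abelian groups?
\end{problem}

\end{document}
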